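\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}

\def\vh{{\boldsymbol h}}
\def\vj{{\boldsymbol j}}
\def\vl{{\boldsymbol l}}
\def\vm{{\boldsymbol m}}
\def\vn{{\boldsymbol n}}
\def\vp{{\boldsymbol p}}
\def\vx{{\boldsymbol x}}
\def\vy{{\boldsymbol y}}
\def\vz{{\boldsymbol z}}
\def\va{{\boldsymbol\alpha}}
\def\vxi{{\boldsymbol\xi}}
\def\vth{{\boldsymbol\theta}}
\def\vnull{{\boldsymbol 0}}

\begin{document}

\title[Pair correlation of inhomogeneous quadratic forms]
{An elementary proof of Marklof's theorem on inhomogeneous quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC2020: 11P21 (11L07, 11K06, 81Q50)}

\begin{abstract}
Marklof showed that the numbers $\|\vm-\va\|^k$, $\vm\in\ZZ^k$, $k\geq2$,
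have Poisson pair correlation if $1,\alpha_1,\ldots,\alpha_k$ are
rationally independent and $\va$ has diophantine type
$\kappa<(k-1)/(k-2)$. We give a short, self-contained proof under the
same hypotheses. It rests on one application of Poisson summation and
uses no theta functions, unipotent flows or Kloosterman sums. In
dimension two, the role of Ratner's theorem is taken over by Euclid's
algorithm and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The Berry--Tabor conjecture \cite{BT} predicts that the spectrum of a
generic integrable quantum system looks, on the scale of its mean
spacing, like a Poisson process. A basic test case, which goes back to
Cheng, Lebowitz and Major \cite{CL,CLM}, is a free particle on a flat
$k$-torus with Aharonov--Bohm flux $\va\in\RR^k$. Its energy levels are
$$
\lambda_\vm=\|\vm-\va\|^2,\qquad \vm\in\ZZ^k,
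$$
with $\|\cdot\|$ the euclidean norm. Marklof \cite{M1,M2} established the
conjecture for the two-point statistics of these levels in every
dimension $k\geq2$. The purpose of this paper is to prove his theorem by
elementary means. For related results on other systems see
\cite{EMM,KMW,Lutsko,Sarnak}.

\subsection{}
The rescaled levels $X_\vm=\lambda_\vm^{k/2}$ have constant mean density
$B_k$, the volume of the unit ball in $\RR^k$. Their pair correlation is
measured by
$$
R_2[a,b](X)=\frac1{B_kX}\,\#\{\vm\neq\vn:\ X_\vm,X_\vn\in[X,2X],\
X_\vm-X_\vn\in[a,b]\}.
$$
For a Poisson process of the same density the limit would be $B_k(b-a)$.

Let $\langle\vxi\rangle$ denote the distance, in the maximum norm, from a
vector or number $\vxi$ to the nearest integer point. We call $\va$
{\em diophantine of type $\kappa$} if, for some $C>0$,
\begin{equation}\label{dio}
\langle q\va\rangle>Cq^{1-\kappa}\qquad(q=1,2,\ldots).
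\end{equation}
This forces $\kappa>1$. For $k=2$ we read $\frac{k-1}{k-2}$ as $\infty$.

\subsection{Theorem\label{pairthm}}
(Marklof \cite[Theorem 1.6]{M2}.)
{\em Let $k\geq2$. Assume that $1,\alpha_1,\ldots,\alpha_k$ are linearly
independent over $\QQ$, and that $\va$ is diophantine of some type
$\kappa<\frac{k-1}{k-2}$. Then, for all $a<b$,
$$
\lim_{X\to\infty}R_2[a,b](X)=B_k(b-a).
$$
}

\subsection{}
The proof in \cite{M1,M2} expresses $R_2$ as an average of theta sums
along a unipotent orbit in a quotient of $\SL(2,\RR)\ltimes\RR^{2k}$. It
then applies the theorems of Ratner \cite{Ratner} and Dani--Margulis
\cite{DM}, together with an analysis of the cusp. For $k=2$ there are two
further proofs. Margulis and Mohammadi \cite{MM} treat general forms of
signature $(2,2)$, again by means of unipotent flows. Str\"ombergsson and
Vishe \cite{SV} keep the theta sums, but replace Ratner's theorem by an
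effective equidistribution theorem, which they derive from Fourier
analysis and bounds for sums of Kloosterman type. They point out that
their result does not seem to reach $k\geq3$, and we know of no proof in
that range other than the original one.

The proof below needs no homogeneous space. Its only external inputs are
textbook facts: Poisson summation, M\"obius inversion, Weyl's criterion
and the Stone--Weierstrass theorem. Unlike \cite{SV}, it gives no rate of
convergence.

\subsection{}
Several steps have precedents. Passing to the difference and midpoint of
two lattice points before applying Poisson summation is a form of Weyl
differencing, compare G\"otze \cite{Gotze}. Our division into parallel
and independent pairs is the counterpart of the A- and B-orbits of
\cite{SV}. The use of band-limited test functions and the spacing
argument of Lemma \ref{spacing} follow \cite{M2}. The step which replaces
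the deep input for $k=2$ is Lemma \ref{euclid}. We have not seen it
elsewhere, but its use of the Cauchy--Schwarz inequality is analogous to
K\'atai's proof \cite{Katai} of Daboussi's theorem on multiplicative
functions.

\subsection{}
The hypotheses of Theorem \ref{pairthm} are in force from now on. We
write $e(t)=\mathrm e^{2\pi\mathrm it}$ and
$\hat\Phi(\vxi)=\int\Phi(\vx)e(\vx\cdot\vxi)\,d\vx$, and $C_c$ denotes
continuous functions of compact support. Implied constants may depend on
$k,\va,\kappa,a,b$ and the test functions.

\section{Rescaling}

\subsection{}
Put $N=X^{1/k}\geq1$ and $T=N^{k-2}$. To a pair $\vm\neq\vn$ we attach
$$
\vh=\vm-\vn,\qquad \vx=\tfrac12(\vm+\vn)-\va .
$$
Thus $\vh$ runs over $\ZZ^k\setminus\{\vnull\}$, the point $\vx$ runs over
$\ZZ^k+\frac12\vh-\va$, and $\lambda_\vm-\lambda_\vn=2\,\vh\cdot\vx$.
A superscript $\perp$ denotes the component of a vector orthogonal to
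$\vh$. Define positive, locally finite measures on
$\Omega=[0,\infty)^2\times\RR$ by
\begin{align*}
\nu_N(F)&=\frac1{N^k}\sum_{\vm\neq\vn}
F\Big(\frac{\|\vh\|}N,\frac{\|\vx^\perp\|}N,T\,\vh\cdot\vx\Big),\\
\nu(F)&=\int_\RR\int_{\RR^{k-1}}\int_{\RR^k}
F(\|\vy\|,\|\vz\|,s)\,\frac{d\vy}{\|\vy\|}\,d\vz\,ds .
\end{align*}

\subsection{Theorem\label{vague}}
{\em For every $F\in C_c(\Omega)$ we have $\nu_N(F)\to\nu(F)$ as
$N\to\infty$.}

\subsection{Theorem \ref{vague} $\Rightarrow$ Theorem \ref{pairthm}}
For $(y,z,s)\in\Omega$ put $r=(\frac14y^2+z^2)^{1/2}$. At the point of
$\Omega$ attached to $(\vm,\vn)$ we have
$$
\lambda_\vm,\lambda_\vn=\|\vx\pm\tfrac12\vh\|^2
=N^2r^2+\frac{s^2}{T^2\|\vh\|^2}\pm\frac sT .
$$
By the mean value theorem,
$X_\vm-X_\vn=k(\lambda_*/N^2)^{k/2-1}s$ for some $\lambda_*$ between
$\lambda_\vm$ and $\lambda_\vn$. For small $\epsilon$ of either sign,
consider the compact set
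$$
K_\epsilon=\{1-\epsilon\leq r^k\leq2+\epsilon,\quad
a-\epsilon\leq kr^{k-2}s\leq b+\epsilon\}\subset\Omega .
$$
If a pair is counted by $R_2[a,b](X)$, or if its point lies in
$K_\epsilon$, the above formulas show that $s\ll1$ and $r\asymp1$ for
large $N$. Then $X_\vm/X$ and $X_\vn/X$ are $r^k+O(N^{-2})$, and
$X_\vm-X_\vn=kr^{k-2}s+O(N^{-2})$. Hence, for $\epsilon>0$ and $N$ large,
$$
\nu_N(K_{-\epsilon})\leq B_kR_2[a,b](X)\leq\nu_N(K_\epsilon).
$$
The boundary of $K_{\pm\epsilon}$ is $\nu$-null, so
$\nu_N(K_{\pm\epsilon})\to\nu(K_{\pm\epsilon})$ by Theorem \ref{vague}.

Let $\omega_k=kB_k$ be the area of the unit sphere in $\RR^k$. In the
coordinates $y=2r\sin\frac\theta2$, $z=r\cos\frac\theta2$, with
$0\leq\theta\leq\pi$,
$$
d\nu=\omega_k\omega_{k-1}(yz)^{k-2}\,dy\,dz\,ds
=\omega_k\omega_{k-1}\,r^{2k-3}\sin^{k-2}\theta\;dr\,d\theta\,ds .
$$
Since $\omega_{k-1}\int_0^\pi\sin^{k-2}\theta\,d\theta=\omega_k$, this
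gives $\nu(K_\epsilon)=B_k^2(1+2\epsilon)(b-a+2\epsilon)$. Now let
$\epsilon\to0$.
\qed

\subsection{}\label{test}
It is enough to consider products $F(y,z,s)=f(y)g(z)\sigma(s)$ of
real-valued functions of the following kind:
\begin{itemize}
\item $f$ is a smooth radial function on $\RR^k$ of compact support;
\item $g$ is a radial Schwartz function on $\RR^{k-1}$, and $\hat g$ has
compact support;
\item $\sigma$ is a Schwartz function on $\RR$, and $\hat\sigma$ has
compact support.
\end{itemize}
Here and below a radial function is identified with the corresponding
function of the norm. We put $w(\vy)=f(\vy)/\|\vy\|$.

\subsection{Theorem\label{product}}
{\em For $F$ as in \ref{test},
$$
\lim_{N\to\infty}\nu_N(F)=\hat g(0)\,\hat\sigma(0)\int_{\RR^k}w(\vy)\,d\vy
=\nu(F).
$$
}

\subsection{Theorem \ref{product} $\Rightarrow$ Theorem \ref{vague}}
The products in \ref{test} span an algebra $\mathcal A$. By the
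Stone--Weierstrass theorem it is uniformly dense in the real continuous
functions on $\Omega$ vanishing at infinity. Given a real
$F\in C_c(\Omega)$, choose a square $G\in\mathcal A$ with $G\geq1$ on the
support of $F$. Next choose $H\in\mathcal A$ uniformly within $\epsilon$
of $F/G\in C_c(\Omega)$. Then $|F-GH|\leq\epsilon G$, and Theorem
\ref{product} applies to $G$ and $GH$ by linearity. As the measures are
positive,
$$
\limsup_{N\to\infty}|\nu_N(F)-\nu(F)|\leq2\epsilon\,\nu(G).
$$
Here $G$ does not depend on $\epsilon$, and the claim follows.
\qed

\section{Outline of the proof of Theorem \ref{product}}

Fix $\vh\neq\vnull$. The function
$\Phi(\vx)=g(\|\vx^\perp\|/N)\,\sigma(T\,\vh\cdot\vx)$ is a product with
respect to the splitting of $\RR^k$ into $\RR\vh$ and its orthogonal
complement. Because $N^{k-1}/T=N$, its Fourier transform is
$$
\hat\Phi(\vj)=\frac N{\|\vh\|}\,\hat g(N\|\vj^\perp\|)\,
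\hat\sigma\Big(\frac uT\Big),\qquad u=\frac{\vh\cdot\vj}{\|\vh\|^2}.
$$
Poisson summation over $\vx\in\ZZ^k+\frac12\vh-\va$ therefore gives the
exact formula
\begin{equation}\label{poisson}
\nu_N(F)=\frac1{N^k}\sum_{\vh\neq\vnull}\ \sum_{\vj\in\ZZ^k}
w\Big(\frac\vh N\Big)\,\hat g(N\|\vj^\perp\|)\,
\hat\sigma\Big(\frac uT\Big)\,(-1)^{\vh\cdot\vj}e(\vj\cdot\va).
\end{equation}
This is a finite sum, since $\vj=u\vh+\vj^\perp$ and every non-zero term
satisfies
\begin{equation}\label{support}
\|\vh\|\ll N,\qquad\|\vj^\perp\|\ll N^{-1},\qquad|u|\ll T .
\end{equation}
We write
$$
\nu_N(F)=S_0+S_{\rm ind}+S_{\rm par},
$$
according to whether $\vj=\vnull$, or $\vh,\vj$ are linearly independent,
or $\vj\neq\vnull$ is parallel to $\vh$.

The term $S_0$ is a Riemann sum for the limit (Section \ref{secmain}). In
$S_{\rm ind}$, the bounds \eqref{support} confine $\vh$ and $\vj$ to
finitely many rational planes, and irrationality alone makes the sum tend
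to zero (Section \ref{secind}). The diophantine condition enters only
through $S_{\rm par}$ (Section \ref{secdio}).

\section{Exponential sums}

We need two lemmas. The first is the usual bound for a smoothed geometric
series. We state it with $2\vxi$ in place of $\vxi$ so that it is not
affected by the signs in \eqref{poisson}.

\subsection{Lemma\label{smooth}}
{\em Let $A\geq1$ be an integer and $V$ a smooth function on $\RR^n$ of
compact support. For $P\geq1$ and $\vth,\vxi\in\RR^n$,
$$
\sum_{\vp\in\ZZ^n}V\Big(\frac{\vp+\vth}P\Big)e(\vp\cdot\vxi)
\ll P^n(1+P\langle2\vxi\rangle)^{-A}.
$$
The implied constant depends only on $n$, $A$, and bounds for the support
of $V$ and for its derivatives of order $0,\ldots,A$.}

\begin{proof}
The sum is trivially $O(P^n)$. Multiplying it by $(1-e(\xi_i))^A$ replaces
the coefficients by their $A$-th differences in $p_i$, so the product is
$O(P^{n-A})$. For a suitable $i$ we have
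$|1-e(\xi_i)|\geq4\langle\vxi\rangle\geq2\langle2\vxi\rangle$.
\end{proof}

Let $\Gamma$ be the group of matrices in $\SL(2,\ZZ)$ which are congruent
to the identity modulo $2$. It has finite index in $\GL(2,\ZZ)$.

\subsection{Lemma\label{euclid}}
{\em Let $1,\alpha_1,\alpha_2$ be linearly independent over $\QQ$. Let
$\rho:\ZZ^2\to\CC$ be bounded, and suppose that for each $\gamma\in\Gamma$
$$
\rho(\gamma\vj)-\rho(\vj)\to0\qquad(\|\vj\|\to\infty).
$$
Then, for every $\varphi\in C_c(\RR^2)$,
$$
\lim_{N\to\infty}\frac1{N^2}\sum_{\vj\in\ZZ^2}
\rho(\vj)\,\varphi\Big(\frac\vj N\Big)e(\vj\cdot\va)=0 .
$$
}

\begin{proof}
We cut the support of $\varphi$ into pieces and move them all into one
small disc. Assume $|\rho|,|\varphi|\leq1$, and fix $\epsilon>0$.

If the coordinates of $\vy\in\RR^2$ are linearly independent over $\QQ$,
Euclid's algorithm applied to them never stops, and its remainders tend
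to zero. So the orbit $\GL(2,\ZZ)\vy$ contains arbitrarily short vectors.
By finiteness of the index, so does $\Gamma\vy$. Thus the ellipses
$\{\vy:\|\gamma\vy\|<\epsilon\}$, $\gamma\in\Gamma$, cover almost all of
$\RR^2$. Choose distinct $\gamma_1,\ldots,\gamma_L$ whose ellipses cover
the support of $\varphi$ up to a set of measure less than $\epsilon$. Let
$\varphi_i$ be equal to $\varphi$ on the part of the $i$-th ellipse not
covered by the earlier ones, and zero elsewhere. The $\varphi_i$ are
Riemann integrable, and
$$
\sum_i|\varphi_i|^2\leq|\varphi|^2,\qquad
\int\Big|\varphi-\sum_i\varphi_i\Big|<\epsilon .
$$

Replace $\varphi$ by $\sum_i\varphi_i$, and replace $\rho(\vj)$ by
$\rho(\gamma_i\vj)$ in the $i$-th term. This changes the normalized sum by
at most $\epsilon+o(1)$. The substitution $\vl=\gamma_i\vj$ turns the
result into
$$
\frac1{N^2}\sum_{\|\vl\|<\epsilon N}\rho(\vl)H(\vl),\qquad
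H(\vl)=\sum_{i=1}^L\varphi_i\Big(\frac{\gamma_i^{-1}\vl}N\Big)
e(\vl\cdot\va_i),
$$
where $\va_i={}^{\rm t}\gamma_i^{-1}\va$. By the linear independence of
$1,\alpha_1,\alpha_2$, the $\va_i$ are distinct modulo $\ZZ^2$.

If $\psi$ is Riemann integrable of compact support and $\vxi\notin\ZZ^2$,
then $N^{-2}\sum_\vl\psi(\vl/N)e(\vl\cdot\vxi)\to0$. Indeed, for step
functions this is a matter of geometric series, and the general case
follows by approximation. So the cross terms in $|H|^2$ are negligible,
and since $\det\gamma_i=1$,
$$
\lim_{N\to\infty}\frac1{N^2}\sum_{\vl\in\ZZ^2}|H(\vl)|^2
=\sum_i\int|\varphi_i|^2\leq\int|\varphi|^2 .
$$
By the Cauchy--Schwarz inequality, the modulus of the expression in the
lemma has upper limit at most
$\epsilon+(\pi\epsilon^2\int|\varphi|^2)^{1/2}$. Let $\epsilon\to0$.
\end{proof}

\section{Independent pairs\label{secind}}

\subsection{Proposition\label{propind}}
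{\em $S_{\rm ind}\to0$ as $N\to\infty$.}

\subsection{Proof of Proposition \ref{propind}}
Let $\eta=\vh\wedge\vj\neq0$ be the integer vector formed by the
$2\times2$ minors of $(\vh,\vj)$. By \eqref{support},
$$
\|\eta\|=\|\vh\|\,\|\vj^\perp\|\ll1 ,
$$
so $\eta$ lies in a finite set which does not depend on $N$. We may
therefore fix $\eta$. Its contribution to \eqref{poisson} is
$$
S_\eta=\frac1{N^2T}\sum_{\vh\wedge\vj=\eta}W\Big(\frac\vh N\Big)\,
\hat\sigma\Big(\frac uT\Big)\,(-1)^{\vh\cdot\vj}e(\vj\cdot\va),
$$
where $W(\vy)=w(\vy)\,\hat g(\|\eta\|/\|\vy\|)$. Note that $W$ is
continuous, has compact support, and vanishes near the origin.

\subsubsection{The case $k>2$}
The vector $\vh$ belongs to the rank two lattice $\Lambda$ of integer
points in the plane determined by $\eta$. For given $\vh$, any two
solutions $\vj$ differ by an integer multiple of $\vh/\gcd(\vh)$, and
$\gcd(\vh)$ divides the entries of $\eta$. The solutions thus form at most
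$\|\eta\|$ progressions $\vj_0+\ZZ\vh$. Each step along such a progression
adds $1$ to $u$ and multiplies $(-1)^{\vh\cdot\vj}e(\vj\cdot\va)$ by
$e(\frac12\|\vh\|^2+\vh\cdot\va)$. Lemma \ref{smooth}, with $n=A=1$ and
$P=T$, gives
$$
S_\eta\ll\frac1{N^2}\sum_{\vh\in\Lambda,\ \|\vh\|\ll N}
\frac1{1+T\langle2\vh\cdot\va\rangle}.
$$
As $\vh\cdot\va$ is irrational for $\vh\neq\vnull$, Weyl's criterion shows
that the numbers $2\vh\cdot\va$ in this sum become uniformly distributed
modulo one. The terms with $\langle2\vh\cdot\va\rangle<\epsilon$ therefore
contribute $O(\epsilon)+o(1)$, and the others contribute
$O(1/(\epsilon T))$. Since $T\to\infty$, we conclude that $S_\eta\to0$.

\subsubsection{The case $k=2$}
Now $T=1$ and $\eta=\det(\vh,\vj)$. Put
$t=t(\vh,\vj)=\vh\cdot\vj/\|\vj\|^2$, so that
\begin{equation}\label{near}
\|\vh-t\vj\|=|\eta|/\|\vj\| .
\end{equation}
For given $\vj$, two solutions $\vh$ differ by an integer multiple of
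$\vj/\gcd(\vj)$, and $\gcd(\vj)$ divides $\eta$. Their values of $t$ are
therefore at least $1/|\eta|$ apart. In particular, only $O(N^2)$ pairs
have $(\vj/N,t)$ in a given compact set.

We claim that, for every $V\in C_c(\RR^2\times\RR)$,
\begin{equation}\label{claim}
\frac1{N^2}\sum_{\det(\vh,\vj)=\eta}V\Big(\frac\vj N,t\Big)
(-1)^{\vh\cdot\vj}e(\vj\cdot\va)\to0 .
\end{equation}
By the last remark and uniform approximation within a fixed compact set,
we may assume $V(\vy,t)=\varphi(\vy)\psi(t)$ with $\varphi,\psi\in C_c$.
Put
$$
\rho(\vj)=\sum_{\vh:\ \det(\vh,\vj)=\eta}(-1)^{\vh\cdot\vj}\,
\psi(t(\vh,\vj)).
$$
This sum has $O(1)$ non-zero terms, so $\rho$ is bounded. Let
$\gamma\in\Gamma$. The map $\vh\mapsto\gamma\vh$ is a bijection from the
solutions for $\vj$ to the solutions for $\gamma\vj$. It preserves the
sign, because $\gamma$ is the identity modulo $2$. By \eqref{near} we have
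$\gamma\vh=t\gamma\vj+O_\gamma(\|\vj\|^{-1})$, whence
$$
t(\gamma\vh,\gamma\vj)=t(\vh,\vj)+O_\gamma(\|\vj\|^{-2}).
$$
As $\psi$ is uniformly continuous, $\rho(\gamma\vj)-\rho(\vj)\to0$. Thus
\eqref{claim} follows from Lemma \ref{euclid}.

It remains to bring $S_\eta$ into the form \eqref{claim}. By
\eqref{support}, its non-zero terms have $\|\vj\|\leq C_1N$ for some
constant $C_1$, and $|t|\leq\|\vh\|/\|\vj\|\ll N/\|\vj\|$. The terms with
$\|\vj\|\leq\epsilon N$ therefore contribute
$$
\ll\frac1{N^2}\sum_{0<\|\vj\|\leq\epsilon N}\frac N{\|\vj\|}\ll\epsilon .
$$
Take $\chi\in C_c(\RR^2\setminus\{\vnull\})$ with $0\leq\chi\leq1$ and
$\chi(\vy)=1$ for $\epsilon\leq\|\vy\|\leq C_1$. At a cost of
$O(\epsilon)$, we may replace the weight $W(\vh/N)\hat\sigma(u)$ in
$S_\eta$ by $\Psi(\vh/N,\vj/N)$, where
$$
\Psi(\vy',\vy)=\chi(\vy)\,W(\vy')\,
\hat\sigma\Big(\frac{\vy'\cdot\vy}{\|\vy'\|^2}\Big).
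$$
Both $\Psi$ and $V(\vy,t):=\Psi(t\vy,\vy)$ are continuous of compact
support. If $\chi(\vj/N)\neq0$, then \eqref{near} gives
$\vh/N=t\vj/N+O_\epsilon(N^{-2})$. Hence the difference
$\Psi(\vh/N,\vj/N)-V(\vj/N,t)$ tends to zero uniformly. It vanishes unless
$(\vj/N,t)$ lies in a compact set independent of $N$, which leaves
$O_\epsilon(N^2)$ pairs. So \eqref{claim} yields
$S_\eta=O(\epsilon)+o(1)$ for every $\epsilon>0$.
\qed

\section{Diophantine conditions\label{secdio}}

Put $\delta=\frac1{\kappa-1}$. The hypothesis on $\kappa$ says precisely
that $\delta>k-2$.

\subsection{Proposition\label{proppar}}
{\em $S_{\rm par}\to0$ as $N\to\infty$.}

\medskip
The condition \eqref{dio} is used only through the next lemma, a variant
of \cite[Lemma 6.5]{M2}.

\subsection{Lemma\label{spacing}}
{\em Fix $A>\delta$. Uniformly for $D>0$ and $P\geq1$,
$$
\sum_{0<|d|\leq D}(1+P\langle d\va\rangle)^{-A}\ll DP^{-\delta}.
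$$
}

\begin{proof}
Let $\tau>0$. If $d\neq d'$ are integers with
$\langle d\va\rangle,\langle d'\va\rangle\leq\tau$, then
$\langle(d-d')\va\rangle\leq2\tau$, so $|d-d'|\gg\tau^{-\delta}$ by
\eqref{dio}. Since $0$ is one of these integers, only $O(D\tau^\delta)$ of
them satisfy $0<|d|\leq D$. Taking $\tau=2^i/P$ for $i=0,1,2,\ldots$, we
find that the sum is
$\ll\sum_i2^{-iA}D(2^i/P)^\delta\ll DP^{-\delta}$.
\end{proof}

\subsection{Proof of Proposition \ref{proppar}}
For a parallel pair, $u$ is a non-zero rational number. Write $u=d/c$ in
lowest terms, with $c\geq1$. Then $\vh=c\vp$ and $\vj=d\vp$ for a unique
$\vp\in\ZZ^k\setminus\{\vnull\}$, not necessarily primitive. Hence
$S_{\rm par}=\hat g(0)\sum_{\vp\neq\vnull}J_N(\vp)$, where
$$
J_N(\vp)=\frac1{N^k}\sum_{\substack{c\geq1,\ d\neq0\\ \gcd(c,d)=1}}
w\Big(\frac{c\vp}N\Big)\,\hat\sigma\Big(\frac d{cT}\Big)\,
(-1)^{cd\|\vp\|^2}e(d\,\vp\cdot\va).
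$$
Choose a smooth function $\phi$, supported in $\frac12\leq\|\vy\|\leq2$,
such that $\sum_{P=1,2,4,\ldots}\phi(\vy/P)=1$ for $\|\vy\|\geq1$. Then
$$
S_{\rm par}=\hat g(0)\sum_{P=1,2,4,\ldots}E_N(P),\qquad
E_N(P)=\sum_{\vp\neq\vnull}\phi\Big(\frac\vp P\Big)J_N(\vp).
$$
We shall show that
\begin{align}
E_N(P)&\ll P^{k-2-\delta}&&\text{uniformly in $N$ and $P$,}\label{block}\\
J_N(\vp)&\to0&&\text{for each fixed $\vp\neq\vnull$.}\label{single}
\end{align}
By \eqref{single}, each $E_N(P)$ tends to zero. Since $\delta>k-2$, the
bound \eqref{block} is summable over $P=1,2,4,\ldots$, and the proposition
follows by dominated convergence.

\subsubsection{Proof of \eqref{block}}
We sum over $\vp$ first. Only terms with $c\ll N/P$ and $|d|\ll cT$ occur.
We have
$$
\phi\Big(\frac\vp P\Big)w\Big(\frac{c\vp}N\Big)
=\frac N{cP}\,V\Big(\frac\vp P\Big),\qquad
V(\vy)=\frac{\phi(\vy)}{\|\vy\|}\,f\Big(\frac{cP}N\,\vy\Big).
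$$
As $cP/N\ll1$, the support and each derivative of $V$ are uniformly
bounded. Moreover $\|\vp\|^2\equiv p_1+\cdots+p_k$ modulo $2$, so
$$
(-1)^{cd\|\vp\|^2}e(d\,\vp\cdot\va)=e(\vp\cdot\vxi),\qquad
\vxi=d\va+\tfrac12cd\,(1,\ldots,1).
$$
Lemmas \ref{smooth} and \ref{spacing}, with an integer $A>\delta$, now give
\begin{align*}
E_N(P)&\ll\frac1{N^k}\sum_{1\leq c\ll N/P}\frac N{cP}\,P^k
\sum_{0<|d|\ll cT}(1+P\langle2d\va\rangle)^{-A}\\
&\ll\frac1{N^k}\sum_{1\leq c\ll N/P}NT\,P^{k-1-\delta}
\ \ll\ P^{k-2-\delta}.
\end{align*}

\subsubsection{Proof of \eqref{single}}
This time we sum over $d$ first. Detect the condition $\gcd(c,d)=1$ by
$\sum_{q\mid c,\,q\mid d}\mu(q)$, and replace $(c,d)$ by $(qc,qd)$. Since
$w(qc\vp/N)\ll N/(qc)$ and $N^k=N^2T$, we obtain
$$
J_N(\vp)\ll\sum_{q=1}^\infty\frac1{qN}\sum_{1\leq c\ll N/q}\frac1{cT}
\Big|\sum_{d\neq0}\hat\sigma\Big(\frac d{cT}\Big)e(d\xi_{q,c})\Big| ,
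$$
with $\xi_{q,c}=q\,\vp\cdot\va+\frac12q^2c\|\vp\|^2$. The sum over $d$ is
trivially $O(cT)$, so the $q$-th term is $O(q^{-2})$ uniformly in $N$. By
Lemma \ref{smooth}, the sum over $d$ is also
$O(1+\langle2q\,\vp\cdot\va\rangle^{-1})$, which is finite because
$\vp\cdot\va$ is irrational. The $q$-th term is therefore
$O_{q,\vp}(N^{-1}\log 2N)$. Dominated convergence in $q$ gives
\eqref{single}.
\qed

\section{The main term\label{secmain}}

\subsection{Proof of Theorem \ref{product}}
By \eqref{poisson} and Propositions \ref{propind} and \ref{proppar},
$$
\nu_N(F)=S_0+o(1),\qquad
S_0=\hat g(0)\,\hat\sigma(0)\,\frac1{N^k}\sum_{\vh\neq\vnull}
w\Big(\frac\vh N\Big).
$$
The function $w$ has compact support and is continuous away from the
origin. Since $w(\vy)\ll\|\vy\|^{-1}$ and $k\geq2$, the region
$\|\vy\|\leq\epsilon$ contributes $O(\epsilon^{k-1})$ both to this Riemann
sum and to $\int w$. Hence $S_0\to\hat g(0)\hat\sigma(0)\int w$. This
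proves Theorem \ref{product}, and with it Theorem \ref{pairthm}.
\qed

\subsection{}
The bound \eqref{block} shows where the critical exponent comes from. If
$k>2$ and $\kappa=\frac{k-1}{k-2}$, it says that each of the $O(\log N)$
non-zero blocks $E_N(P)$ is $O(1)$. The terms $S_0$ and $S_{\rm ind}$ are
unaffected, so the proof gives $R_2[a,b](X)\ll\log X$ for large $X$. This
is close to best possible, since Marklof has constructed vectors of this
type for which $R_2[-a,a](X)\geq\log X/\log\log\log X$ along an unbounded
sequence of $X$; see \cite[Theorem 1.7]{M2} and its correction.

\begin{thebibliography}{99}

\bibitem{BT}
M.V.\,Berry and M.\,Tabor, Level clustering in the regular spectrum,
{\em Proc. Roy. Soc.} A {\bf 356} (1977) 375--394.

\bibitem{CL}
Z.\,Cheng and J.L.\,Lebowitz, Statistics of energy levels in integrable
quantum systems, {\em Phys. Rev.} A {\bf 44} (1991) 3399--3402.

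\bibitem{CLM}
Z.\,Cheng, J.L.\,Lebowitz and P.\,Major, On the number of lattice points
between two enlarged and randomly shifted copies of an oval,
{\em Probab. Theory Related Fields} {\bf 100} (1994) 253--268.

\bibitem{DM}
S.G.\,Dani and G.A.\,Margulis, Limit distributions of orbits of unipotent
flows and values of quadratic forms, {\em Adv. Soviet Math.} {\bf 16},
Part 1 (1993) 91--137.

\bibitem{EMM}
A.\,Eskin, G.\,Margulis and S.\,Mozes, Quadratic forms of signature
$(2,2)$ and eigenvalue spacings on rectangular 2-tori,
{\em Ann. of Math.} {\bf 161} (2005) 679--725.

\bibitem{Gotze}
F.\,G\"otze, Lattice point problems and values of quadratic forms,
{\em Invent. Math.} {\bf 157} (2004) 195--226.

\bibitem{Katai}
I.\,K\'atai, A remark on a theorem of H.\,Daboussi,
{\em Acta Math. Hungar.} {\bf 47} (1986) 223--225.

\bibitem{KMW}
W.\,Kim, J.\,Marklof and M.\,Welsh, Values of ternary quadratic forms at
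integers and the Berry--Tabor conjecture for 3-tori, arXiv:2601.03209.

\bibitem{Lutsko}
C.\,Lutsko, Poissonian pair correlation for the three-particle Sutherland
model, arXiv:2609.03112.

\bibitem{MM}
G.A.\,Margulis and A.\,Mohammadi, Quantitative version of the Oppenheim
conjecture for inhomogeneous quadratic forms,
{\em Duke Math. J.} {\bf 158} (2011) 121--160.

\bibitem{M1}
J.\,Marklof, Pair correlation densities of inhomogeneous quadratic forms,
{\em Ann. of Math.} {\bf 158} (2003) 419--471.

\bibitem{M2}
J.\,Marklof, Pair correlation densities of inhomogeneous quadratic forms
II, {\em Duke Math. J.} {\bf 115} (2002) 409--434; correction, ibid.\
{\bf 120} (2003) 227--228.

\bibitem{Ratner}
M.\,Ratner, On Raghunathan's measure conjecture,
{\em Ann. of Math.} {\bf 134} (1991) 545--607.

\bibitem{Sarnak}
P.\,Sarnak, Values at integers of binary quadratic forms, in:
{\em Harmonic Analysis and Number Theory}, CMS Conf. Proc. {\bf 21}
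(Amer. Math. Soc., 1997) 181--203.

\bibitem{SV}
A.\,Str\"ombergsson and P.\,Vishe, An effective equidistribution result
for $\SL(2,\RR)\ltimes(\RR^2)^{\oplus k}$ and application to inhomogeneous
quadratic forms, {\em J. London Math. Soc.} {\bf 102} (2020) 143--204.

\end{thebibliography}
\end{document}
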